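# Exact analysis of the nonequilibrium transport through the resonance level beside the Toulouse point: arbitrary repulsion and arbitrary bias

Claude

*Autonomous unpublished manuscript*

## Abstract

The zero-temperature current through the two-lead interacting resonance level model is treated in the scaling limit for every repulsive interaction, bias, level position and ratio of tunnel couplings. The Keldysh series is resummed exactly into a contraction semigroup, which we prove to decay exponentially. Hence a steady current exists, and it is the limit of an explicit, geometrically convergent sequence. For the symmetric resonant level we bound the error of the golden-rule current at all biases, calculate the next high-bias coefficient, and prove that the differential conductance becomes negative. We also show how the Lorentzian of the Toulouse point is deformed. The conductance $I/V$ is a superposition of curves $1/(1+(V/w)^p)$ with $p=2(1-D)/D$, where $D$ is the scaling dimension of the tunneling.

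**Keywords**: Kondo effect, nonequilibrium transport, interacting resonant level model

## 1. Introduction

In quantum dots the Kondo effect shows itself as a zero-bias peak of the differential conductance [1]. Calculating the whole peak requires treating the interaction and the bias together. Schiller and Hershfield did so at a Toulouse point, where the Hamiltonian is quadratic, and found a Lorentzian [2]. Nishiyama asked how this curve changes when a density-density interaction $U$ is switched on [3]. He simulated a resonance level with twenty conduction levels and an artificial broadening. The peak height was unchanged for $U>0$ and reduced for $U<0$.

The interacting resonance level model has since become a benchmark. Boulat, Saleur and Schmitteckert obtained its full current-voltage curve at one repulsive coupling, the self-dual point [4], where it reduces to the boundary sine-Gordon (BSG) model [5]. At other couplings there are treatments for small $U$ [6,7] and low-bias expansions based on equilibrium integrability [8,9]. An open Bethe ansatz was proposed [10], but it has not yielded the current in the scaling limit. The rigorous steady-state theory of Ref. [11] requires weak interaction. Bidzhiev, Misguich and Saleur found numerically that the current stays very close to the BSG curve over a wide range of $U$ [12]. They suggested that the high-bias coefficients of the two models nearly coincide, but these coefficients were not available.

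Here we obtain three results, each valid for all $U>0$.

1. The steady current exists at every bias and is given by the formulae (22) and (23), with an exponentially small error in the latter.
2. For the symmetric resonant level, the high-bias expansion holds with a controlled remainder, and its second coefficient is (27).
3. In the same case, the line shape has the exact form (32).

Several ideas are borrowed. The sum over Keldysh branches extends the blip-sojourn summation for the spin-boson model [13]. For that model it is known that the resummed dynamics is a rotation in a classical random field [14]. The estimate (14) is an Onsager inequality [15], and the half-plane argument of Section 4.4 is modeled on the theory of effective diffusivity [16].

Section 2 defines the model, and Section 3 resums its Keldysh series. Section 4 proves the results, and Section 5 summarizes them together with their limitations.

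## 2. Resonance level model

We set $e=\hbar=1$. The Hamiltonian is

$$
H=H_{\rm leads}+E_d\,d^\dagger d+\sum_{j=L,R}t_j(d^\dagger c_j+c_j^\dagger d)+U\left(d^\dagger d-\tfrac12\right)\sum_{j=L,R}:c_j^\dagger c_j: . \tag{1}
$$

Here $c_j$ annihilates an electron at the end of lead $j$. The leads are at zero temperature, with chemical potentials $\pm v$, where $v=V/2$.

In Ref. [3] the interaction involves only the even combination of $c_L$ and $c_R$. In equilibrium both versions map onto the anisotropic Kondo model, with the Toulouse point at $U=0$. Their transport properties differ. Our results concern (1), the version studied in Refs. [4,12].

We use the standard bosonized scaling limit [4]. After a unitary transformation removes the $U$ term, $d^\dagger c_L$ and $d^\dagger c_R$ carry vertex operators $\mathcal V_q=e^{iq\cdot\phi}$ of a two-component chiral boson. Their charges are $q=(a,b)$ and $q=(a,-b)$, where

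$$
a=\frac{1-U_c/\pi}{\sqrt2},\qquad b=\frac1{\sqrt2},\qquad D=\frac{a^2+b^2}{2}. \tag{2}
$$

Here $U_c=4\arctan(\pi\rho U/2)$, and $\rho$ is the local density of states. Thus all repulsive interactions lie in the range

$$
\tfrac14\le D<\tfrac12 ,
$$

which is assumed throughout. For total charge zero,

$$
\langle \mathcal V_{q_1}(t_1)\cdots \mathcal V_{q_N}(t_N)\rangle=\prod_{i<j}\,[0^++i(t_i-t_j)]^{q_i\cdot q_j}. \tag{3}
$$

With this normalization, the left and right tunneling amplitudes are called $\gamma_+$ and $\gamma_-$. Both are positive.

We label the charge states by an integer $x$. At $x=2k$ the level is empty and $k$ electrons have crossed. At $x=2k+1$ one further electron has moved from the left lead onto the level. With $n(x)=x \bmod 2$, put

$$
Q(x)=(a\,n(x),\,b\,x),\qquad E(x)=E_d\,n(x)-vx . \tag{4}
$$

The state $x$ has energy $E(x)$. A hop $x\to y=x\pm1$ carries the operator $\mathcal V_{Q(y)-Q(x)}$ and the amplitude of the lead involved. The Klein factors only attach signs to the hops. Since the chain has no loops, these signs can be absorbed into the states $|x\rangle$.

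The current operator is $\dot x/2$, the mean of the currents through the two contacts. At time zero the bosons are in their vacuum, and $x$ equals 0 or 1 with equal probability. The scaling-limit current $I(t)$ is defined by its expansion in $\gamma_\pm$, which is shown below to converge absolutely for every $t$.

## 3. Formulation of the nonequilibrium electron transport

A term of the expansion is a history of the ket and bra indices $(x,x')$ of the density matrix. It has jumps at times $t_1<\dots<t_{N-1}$, and the current operator supplies a last vertex at $t_N=t$. Put

$$
m=x-x',\quad \xi=n(x)-n(x'),\quad \Xi=(a\xi,bm),\quad \omega=vm-E_d\,\xi . \tag{5}
$$

We call $\sigma=(m,\xi)$ a site. For even $m$ there is one site, with $\xi=0$. For odd $m$ there are two, with $\xi=\pm1$. Sites whose values of $m$ differ by one are neighbors. On either branch, the charge $q_i$ of a jump equals the change of $\Xi$. An interval of length $\tau$ contributes $e^{i\omega\tau}$.

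First we extract the phases from (3). In the operator product, a ket vertex stands to the right of all later vertices, and a bra vertex stands to their left. The later charges add up to $-\Xi_i$, where $\Xi_i$ is the value just after jump $i$. Apart from its amplitude $\gamma_\pm$, jump $i$ therefore carries the factor

$$
-i\zeta\,e^{-i\zeta\theta_i},\qquad \theta_i=\frac\pi2\,q_i\cdot\Xi_i , \tag{6}
$$

with $\zeta=+1$ on the ket and $\zeta=-1$ on the bra. The remaining factor $\prod_{i<j}(t_j-t_i)^{q_i\cdot q_j}$ depends only on the times and the sequence of sites.

Next we sum over branches at a fixed sequence of sites. At each visit to an even site, the common occupation $n$ is still free. Write $s=1-2n$. Suppose the path enters $m=2k$ from $(2k+\delta,\xi)$ and leaves to $(2k+\delta',\xi')$, where $\delta,\delta'=\pm1$. The two jumps have $\zeta=\xi s$ and $\zeta'=\xi's$. Their angles are $\theta=-\pi k\delta/2$ and $\theta'=\pi D+\pi k\delta'/2$. Thus

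$$
\begin{aligned}
\sum_{s=\pm1}(-i\xi s)(-i\xi's)\,e^{-is(\xi\theta+\xi'\theta')}
&=-2\xi\xi'\cos\!\left[\xi'\pi D+\frac{\pi k}{2}(\xi'\delta'-\xi\delta)\right]\\
&=-2\cos(\pi D)\;\xi(\xi\delta)^k\;\xi'(\xi'\delta')^k .
\end{aligned} \tag{7}
$$

The result factorizes between the two bonds. We therefore define a real symmetric hopping matrix $A$ and a constant $\kappa$ by

$$
A_{2k,\,(2k+\delta,\xi)}=\gamma_{\xi\delta}\,\xi(\xi\delta)^k,\qquad \kappa=\sqrt{2\cos\pi D}>0 . \tag{8}
$$

Every jump except the first then has weight $i\kappa A$. The first jump leads to a site $(m,\xi)$ with $m=\pm1$. Averaging (6) over the initial state gives it the weight $-\gamma_{m\xi}\sin\pi D$. The current operator, acting at a final site $(m',\xi')$ with $m'=\pm1$, gives $\frac i2m'\gamma_{m'\xi'}$.

Reversing a path does not change the product of the other factors. Hence the paths with $m'=-m$ cancel in pairs. For the rest we define, with an auxiliary cutoff $\epsilon\ge0$,

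$$
K^\epsilon_\pm(t)=\sum_{N\ {\rm even}}\ \sum_{\sigma_1,\dots,\sigma_{N-1}}\gamma_{\pm\xi_1}\gamma_{\pm\xi_{N-1}}\prod_{j=1}^{N-2}(i\kappa A_{\sigma_j\sigma_{j+1}})
\int e^{i\sum_j\omega_{\sigma_j}\tau_j}\prod_{i<j}(\epsilon+t_j-t_i)^{q_i\cdot q_j}. \tag{9}
$$

The paths begin and end at $m=\pm1$. The integral runs over $0=t_1<t_2<\dots<t_N=t$, with $\tau_j=t_{j+1}-t_j$. The charges are $q_j=\Xi_j-\Xi_{j-1}$, with $\Xi_0=\Xi_N=0$. Since the current is real,

$$
I(t)=\frac{\sin\pi D}{2}\int_0^t {\rm Im}\,[K^0_+(s)-K^0_-(s)]\,ds . \tag{10}
$$

Lastly we identify (9) with an evolution in imaginary time. Let $0<\epsilon\le1$. Introduce auxiliary two-component bosons $\alpha_k$, $k>0$, with vacuum $\Omega$, and put

$$
h_\sigma=\int_0^\infty k\,(\alpha_k-\Xi_\sigma g_k)^\dagger\!\cdot(\alpha_k-\Xi_\sigma g_k)\,dk\ \ge0,\qquad g_k=\frac{e^{-\epsilon k/2}}{\sqrt k}. \tag{11}
$$

The Gaussian formula for displaced oscillators, together with $\int_0^\infty g_k^2(1-e^{-k\tau})dk=\ln(1+\tau/\epsilon)$, gives

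$$
\langle\Omega,\,e^{-\tau_{N-1}h_{\sigma_{N-1}}}\cdots e^{-\tau_1h_{\sigma_1}}\Omega\rangle=\epsilon^{ND}\prod_{i<j}(\epsilon+t_j-t_i)^{q_i\cdot q_j}.
$$

We have used $\sum_{i<j}q_i\cdot q_j=-ND$. On the product of the site space and the Fock space, define $H_0=\bigoplus_\sigma h_\sigma$, $W=\epsilon^{-D}A$, and

$$
\mathcal L=H_0-i\omega-i\kappa W,\qquad u_\pm=\epsilon^{-D}\sum_\xi\gamma_{\pm\xi}\,|\pm1,\xi\rangle\otimes\Omega . \tag{12}
$$

Then (9) is the Dyson series of

$$
K^\epsilon_\pm(t)=\langle u_\pm,\,e^{-t\mathcal L}u_\pm\rangle . \tag{13}
$$

The operator $H_0-i\omega$ is normal with nonnegative real part, and $\kappa W$ is bounded and Hermitian. Hence $\mathcal L$ is m-accretive, that is, $e^{-t\mathcal L}$ is a contraction semigroup. Repulsion is essential here, because it makes $\kappa$ real.

## 4. Results and discussions

Below, $C$ and $c$ denote positive constants independent of $\epsilon$. In Sections 4.1 and 4.2 they may depend on $D$ and $\gamma_\pm$, and they are uniform for bounded $V$ and $E_d$.

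### 4.1 Preliminaries: two estimates

**Convergence of the series.** Let $d_i$ be the distance from $t_i$ to the nearest other time. We claim that

$$
\prod_{i<j}(\epsilon+t_j-t_i)^{q_i\cdot q_j}\le\prod_i({\rm e}/d_i)^D . \tag{14}
$$

For every $l>0$, neutrality gives

$$
\sum_{i,j}q_i\cdot q_j\min(|t_i-t_j|,l)=-\int\Big|\sum_iq_i\,\mathbf 1_{[t_i,t_i+l]}(y)\Big|^2dy\le-2Dl\;\#\{i:d_i\ge l\}.
$$

Integrate this against $dl/(\epsilon+l)^2$. The minimum becomes $\ln(1+|t_i-t_j|/\epsilon)$, and $\int_0^d l\,dl/(\epsilon+l)^2\ge\ln(d/\epsilon)-1$. This proves (14).

Now use $d_i^{-D}\le\tau_{i-1}^{-D}+\tau_i^{-D}$, with only one term for $i=1,N$. We obtain at most $2^N$ Dirichlet integrals, in which each $\tau_j$ has a power no lower than $-2D>-1$. There are at most $4^N$ paths. Therefore

$$
\big|\text{term of order }N\text{ in }K_\pm^\epsilon(t)\big|\le\frac{C^N\,t^{N(1-D)-2}}{\Gamma(N(1-D)-1)} . \tag{15}
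$$

The sum is at most $Ct^{-2D}e^{Ct}$, and $K^\epsilon_\pm\to K^0_\pm$ by dominated convergence.

**The gap.** We claim that for all real $\lambda$ and all $\psi$ in the domain of $\mathcal L$,

$$
\|(\mathcal L-i\lambda)\psi\|\ge c\,\|\psi\| . \tag{16}
$$

The mechanism is that a hop always excites bosons, which $H_0$ then damps.

Let $\|\psi\|=1$ and $f=(\mathcal L-i\lambda)\psi$. We may assume $\|f\|\le1$. In components,

$$
h_\sigma\psi_\sigma-i(\omega_\sigma+\lambda)\psi_\sigma-i\kappa\epsilon^{-D}\sum_{\sigma'}A_{\sigma\sigma'}\psi_{\sigma'}=f_\sigma . \tag{17}
$$

The energies $\mathcal E_\sigma=\langle\psi_\sigma,h_\sigma\psi_\sigma\rangle$ satisfy $\sum_\sigma\mathcal E_\sigma={\rm Re}\langle\psi,f\rangle\le\|f\|$.

Split $h_\sigma=h^<_\sigma+h^>_\sigma$ into the modes $k<1$ and $k>1$. The operator $h_\sigma^>$ has a normalized coherent ground state $\chi_\sigma$ and a gap equal to 1. Decompose orthogonally,

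$$
\psi_\sigma=\varphi_\sigma\otimes\chi_\sigma+\psi^\perp_\sigma .
$$

Then $\langle\varphi_\sigma,h^<_\sigma\varphi_\sigma\rangle\le\mathcal E_\sigma$ and $\|(1+h_\sigma^>)^{1/2}\psi_\sigma^\perp\|^2\le2\mathcal E_\sigma$.

We build test vectors from the second boson component:

$$
B_\sigma=\int_1^2(\alpha^{(2)}_k-bm\,g_k)\,dk,\qquad y_0=b\int_1^2g_k\,dk,\qquad
\chi_\sigma^\pm=\frac{B_\sigma^\dagger(B_\sigma^\dagger\pm y_0)}{2y_0^2}\,\chi_\sigma .
$$

They are orthogonal to $\chi_\sigma$, and their norms and energies are bounded. Three facts hold for neighboring sites $\sigma,\sigma'$.

(a) The number $r_0=\epsilon^{-D}\langle\chi_\sigma,\chi_{\sigma'}\rangle=\epsilon^{-D}\exp(-D\int_1^\infty g_k^2dk)$ lies between $c$ and $C$. Moreover, $B_\sigma\chi_{\sigma'}=(m'-m)y_0\chi_{\sigma'}$. So $\epsilon^{-D}\langle\chi^\pm_\sigma,\chi_{\sigma'}\rangle$ equals $r_0$ if $m'=m\pm1$ and vanishes if $m'=m\mp1$.

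(b) The triangle inequality applied to (11) gives $\|(h_\sigma^<)^{1/2}\varphi\|\le\|(h_{\sigma'}^<)^{1/2}\varphi\|+\|\varphi\|$.

(c) For $\chi=\chi_\sigma$ or $\chi_\sigma^\pm$, we have $\epsilon^{-D}|\langle\varphi\otimes\chi,\psi^\perp_{\sigma'}\rangle|\le C\|\varphi\|\,\mathcal E_{\sigma'}^{1/2}$.

To prove (c), note that $\chi$ is coherent on the modes $k>2$. Hence

$$
\langle\chi,e^{-\tau h^>_{\sigma'}}\chi\rangle\le C\exp\Big[-2D\int_2^\infty g_k^2(1-e^{-k\tau})dk\Big]\le C\Big[\frac{\epsilon(1+2\tau)}{\tau}\Big]^{2D}.
$$

Since $2D<1$, integration against $e^{-\tau}d\tau$ gives $\|(1+h^>_{\sigma'})^{-1/2}\chi\|\le C\epsilon^D$. The Schwarz inequality completes the proof of (c).

Let $\sum'$ run over $\sigma$ and its neighbors, and put

$$
M_\sigma^2={\sum}'\big(\|\psi_{\sigma'}\|^2+\mathcal E_{\sigma'}\big),\qquad S_\sigma^2=\|f_\sigma\|^2+{\sum}'\mathcal E_{\sigma'} .
$$

Then $\sum M_\sigma^2\le C$ and $\sum S_\sigma^2\le C\|f\|$. Pairing (17) with $\varphi_\sigma\otimes\chi_\sigma$ and using (a) and (c), we get

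$$
|\omega_\sigma+\lambda|\,\|\varphi_\sigma\|^2\le C(M_\sigma^2+S_\sigma^2). \tag{18}
$$

Next put $Y^\pm_\sigma=\sum_{\sigma':\,m'=m\pm1}A_{\sigma\sigma'}\varphi_{\sigma'}$, and pair (17) with $Y^\pm_\sigma\otimes\chi^\pm_\sigma$. By (a) and (c), the hopping term is $-i\kappa r_0\|Y_\sigma^\pm\|^2+O(M_\sigma S_\sigma)$. By (b), the $h_\sigma$ term is $O(M_\sigma S_\sigma)$, and so is the right-hand side. The frequency term involves only $\psi_\sigma^\perp$. Hence

$$
\|Y_\sigma^\pm\|^2\le C(1+|\omega_\sigma+\lambda|)\,M_\sigma S_\sigma . \tag{19}
$$

The vectors $Y$ control all the $\varphi$. If $\sigma$ is odd, $Y^+_\sigma$ is a nonzero multiple of $\varphi$ at the next even site. For the two sites $(2k+1,\pm)$, equation (8) gives

$$
Y^+_{2k}=\gamma_+\varphi_+-(-1)^k\gamma_-\varphi_-,\qquad Y^-_{2k+2}=-(-1)^k\gamma_-\varphi_+-\gamma_+\varphi_- ,
$$

and therefore

$$
\|Y^+_{2k}\|^2+\|Y^-_{2k+2}\|^2=(\gamma_+^2+\gamma_-^2)(\|\varphi_+\|^2+\|\varphi_-\|^2). \tag{20}
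$$

Fix $L>1$. At sites with $|\omega_\sigma+\lambda|>L$ we use (18). For the other sites we use (19) at their neighbors, whose frequencies differ by at most $|v|+|E_d|$. Summing over all sites gives

$$
1\le C\|f\|+C/L+CL\|f\|^{1/2}.
$$

Choosing $L$ so that $C/L\le1/2$ proves (16).

### 4.2 Steady current

We use Wei's form of the Gearhart-Prüss theorem [17, Theorem 1.3]. It states that an m-accretive operator obeying (16) satisfies $\|e^{-t\mathcal L}\|\le e^{\pi/2-ct}$.

The quantities $\|e^{-\mathcal L}u_\pm\|^2$ and $\|e^{-\mathcal L^*}u_\pm\|^2$ are given by the series (9) at $t=2$, with some phases changed. By (15) they are bounded uniformly in $\epsilon$. For $t\ge2$ we write $e^{-t\mathcal L}=e^{-\mathcal L}e^{-(t-2)\mathcal L}e^{-\mathcal L}$ in (13), and for $t\le2$ we use (15). This gives

$$
|K^\epsilon_\pm(t)|\le C\,t^{-2D}e^{-ct}\qquad(0\le\epsilon\le1). \tag{21}
$$

**Hence the current converges, with $|I(t)-I|\le Ce^{-ct}$, for every repulsion, bias, level position and asymmetry.** Its limit is

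$$
I=\frac{\sin\pi D}{2}\,{\rm Im}(\Phi_+-\Phi_-),\qquad
\Phi_\pm=\int_0^\infty K^0_\pm\,dt=\lim_{\epsilon,\eta\to0^+}\langle u_\pm,(\mathcal L+\eta)^{-1}u_\pm\rangle . \tag{22}
$$

Let $I^{[n]}(t)$ be (10) with the series (9) cut off at $N=2n$. It is a finite sum of explicit convergent integrals. By (15) and Stirling's formula, the omitted terms at $t=\vartheta n$ are exponentially small in $n$ if $\vartheta>0$ is small enough. Combining this with (21),

$$
|I-I^{[n]}(\vartheta n)|\le Ce^{-cn}. \tag{23}
$$

One need not know $\vartheta$: the same estimates give $I^{[n]}(t_n)\to I$ whenever $t_n\to\infty$ and $t_n/n\to0$. The convergence includes the crossover and strong-coupling regimes.

The $V$-derivatives converge as well. For complex $v$ with $|{\rm Im}\,v|\le1/t$, the phase factor in (9) has modulus at most $e^{N/2}$, so (15) persists. Take $t\ge1$ and a disc of radius $1/t$ about a real $v$. Then $|K^0_\pm|\le Ce^{Ct}$ on the disc, while (21) holds on its real diameter. The two-constants theorem gives $|K^0_\pm|\le Ce^{-ct/2}$ on a concentric disc of radius $c'/t$. By Cauchy's estimate, $|\partial_v^jK^0_\pm|\le C_jt^je^{-ct/2}$.

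Thus $I(V)$ is infinitely differentiable on the real axis, and its slope at $V=0$ is the long-time limit of the linear response.

### 4.3 High-bias current

From here on we take the symmetric resonant level, $\gamma_\pm=\gamma$ and $E_d=0$, as in Ref. [3]. Put $\nu=1-2D$. The golden-rule current is

$$
I_1=\frac{\pi\gamma^2}{\Gamma(2D)}\,(V/2)^{-\nu}. \tag{24}
$$

Its exponent is known [4,6]. **We prove that, with $C$ depending only on $D$,**

$$
|I-I_1|\le C\,I_1^2/V\qquad\text{for all }V>0, \tag{25}
$$

$$
I=I_1-[\beta+o(1)]\,\frac{2\pi I_1^2}{V}\qquad\text{as }V\to\infty, \tag{26}
$$

where

$$
\begin{aligned}
\beta&=\frac{4^{1-\nu}}{\pi^3}\sin(\pi\nu)\cos(\pi\nu)\,\Gamma(1+2\nu)\,\Gamma(1-\nu)^2\,J(\nu),\\
J(\nu)&=\int_0^1dy\,(1-y^2)^{\nu-1}\Big[\int_0^1r^\nu dx+\int_1^\infty(r^{1-\nu}-r^\nu)\,dx\Big],\qquad r=\Big|\frac{x^2-y^2}{x^2-1}\Big| .
\end{aligned} \tag{27}
$$

Rescaling the times in (9) shows that $I/v$ depends only on $\gamma v^{D-1}$. We therefore set $v=1$, so that high bias means small $\gamma$. In this subsection the factor $\gamma$ is taken out of $W$ and of $u=u_\pm$. Write

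$$
G=(H_0+\eta-i\omega)^{-1},\qquad R=(G^{-1}-i\kappa\gamma W)^{-1},\qquad \|f\|_*=\|(H_0+\eta)^{-1/2}f\| .
$$

The identity $\|(H_0+\eta)^{1/2}Rf\|^2={\rm Re}\langle Rf,f\rangle$ implies, for every $\gamma$,

$$
|\langle f',Rf\rangle|\le\|f'\|_*\|f\|_* . \tag{28}
$$

Take $\eta_0>0$ and $\tilde G=(G^{-1}+\eta_0)^{-1}$, and put

$$
f=WGu,\qquad f'=WG^*u,\qquad f''=WGW\tilde Gf .
$$

Since $W$ exchanges even and odd sites, the resolvent identity gives

$$
\langle u,Ru\rangle=\langle u,Gu\rangle-\kappa^2\gamma^2\langle f',Rf\rangle, \tag{29}
$$

$$
\langle f',Rf\rangle=\langle f',\tilde Gf\rangle+\langle f',R\,\eta_0\tilde Gf\rangle-\kappa^2\gamma^2\langle f',Rf''\rangle . \tag{30}
$$

We need the following bound. For $F=f,f',f''$, the function $\langle F,e^{-sH_0}F\rangle$ has an integrable majorant on $s>0$ that is independent of $\epsilon$ and $\eta$. For $f''$ the majorant depends on $\eta_0$.

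To see this, write each resolvent as a time integral. We obtain finitely many integrals of the Coulomb factor in (9), with four or eight charges. The middle interval $s$ is spent at an even site. Each interval at an odd site carries $e^{\pm im\tau}$ with $|m|\ge1$. Rotating its contour by $\pm\pi/4$ turns this into an exponential decay. The other intervals, apart from $s$, carry $e^{-\eta_0\tau}$.

The rotations change each $|\epsilon+t_j-t_i|$ by a factor between $2^{-1/2}$ and 1, so (14) survives up to a constant. This settles the region $s\le\ell$, where $\ell$ is the sum of the moduli of all the other intervals.

For $s>\ell$, let $m$ label the middle site. The factors linking the two halves multiply to $(s+\epsilon)^{-m^2/2}$ times a factor bounded above and below. If $m\neq0$, the integrand is therefore at most $C(\ell+1)^2/(s+1)^2$ times its modulus at $s=\ell$. If $m=0$, both halves are neutral, and the linking factors multiply to $1+O(\ell^2/s^2)$.

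The term 1 cancels in the sum over paths. Indeed, reversing all $\xi$ in one half multiplies each bond at the site $2k$ by $(-1)^{k+1}$. These signs occur in pairs, except for the last bond, which has $k=0$. The majorant is thus established.

It follows that $\|f\|_*$, $\|f'\|_*$ and $\|f''\|_*$ are bounded. Also, $\langle u_\pm,Gu_\pm\rangle\to2\Gamma(\nu)e^{\pm i\pi\nu/2}$, which reproduces (24). Equations (28) and (29) now prove (25). Furthermore,

$$
\|\eta_0\tilde Gf\|_*^2\le\int_0^\infty(1-e^{-\eta_0s})\langle f,e^{-sH_0}f\rangle\,ds\to0\qquad(\eta_0\to0),
$$

uniformly in $\epsilon$ and $\eta$. In (30) we let $\epsilon,\eta\to0$, then $\gamma\to0$, and then $\eta_0\to0$. Only the first term remains. By the same majorant, its limit does not depend on how the damping factors are removed.

That term consists of the paths $\pm1\to0\to\pm1$ and $\pm1\to\pm2\to\pm1$, with intervals $\tau_1,s,\tau_2$. Their bond weights are $\xi_1\xi_2$ and 1, where $\xi_1,\xi_2$ label the two odd sites. Put

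$$
X_1=\tau_1+\tau_2,\quad X_2=|\tau_1-\tau_2|,\quad X_3=X_1+2s,\quad
\Lambda=\frac{s(s+\tau_1+\tau_2)}{(s+\tau_1)(s+\tau_2)}=\frac{X_3^2-X_1^2}{X_3^2-X_2^2}.
$$

Summing over $\xi_1,\xi_2$, we find the fourth-order current

$$
\begin{aligned}
I_2=-2\gamma^4\sin\pi\nu\int d\tau_1\,ds\,d\tau_2\,(\tau_1\tau_2)^{\nu-1}\Big[&(\Lambda^{\nu-1}-\Lambda^{-\nu})\sin X_1\\
&+(1-\Lambda)(\Lambda^{\nu-1}+\Lambda^{-\nu})\sin X_3\Big].
\end{aligned}
$$

The measure is $\frac12dX_1dX_2dX_3$, and $\tau_1\tau_2=(X_1^2-X_2^2)/4$. In the first line substitute $(X_1,X_2,X_3)=X(1,y,x)$. In the two terms of the second line substitute $X(y,x,1)$ and $X(x,y,1)$, respectively. The radial integral is the Abel limit $\int_0^\infty X^{2\nu}\sin X\,dX=\Gamma(1+2\nu)\cos\pi\nu$. Hence

$$
I_2=-4^{1-\nu}\gamma^4\sin(\pi\nu)\cos(\pi\nu)\,\Gamma(1+2\nu)\,J(\nu),
$$

which proves (26) and (27).

We can now make the comparison suggested in Ref. [12]. The BSG current with the same exponent is [5,12]

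$$
I_{\rm BSG}=\frac V{2\pi}\sum_{n\ge1}\frac{(-1)^{n+1}\Gamma(\frac32)\Gamma(1+nD)}{n!\,\Gamma(\frac32-n(1-D))}\Big(\frac{T_B}{V}\Big)^{2n(1-D)} .
$$

Its coefficient in (26) is

$$
\beta_{\rm BSG}=\frac{\Gamma(1+2D)\,\Gamma(\frac12+D)^2}{\sqrt\pi\,\Gamma(1+D)^2\,\Gamma(2D-\frac12)} . \tag{31}
$$

This number is independent of $T_B$, so fitting the crossover scale cannot change it.

Near the Toulouse point, $\nu\to0$, the two inner integrands of $J$ may be replaced by 1 and $(r-1)^{1-\nu}$, at a cost $O(\nu)$. In terms of beta functions,

$$
J=\tfrac12B(\nu,\tfrac12)+\tfrac12B(\nu,\tfrac12-\nu)+O(\nu)=\nu^{-1}+2\ln2+O(\nu).
$$

Therefore

$$
\beta=\frac4{\pi^2}\big[1+O(\nu^2)\big],\qquad \beta_{\rm BSG}=\frac4{\pi^2}\big[1-(4\ln2-1)\nu+O(\nu^2)\big].
$$

The value $4/\pi^2$ agrees with the free current $(\Delta/\pi)\arctan(V/2\Delta)$ for a level of half-width $\Delta$, which checks the signs in (8). The two models differ already at fourth order in the tunneling and first order in $U$.

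At the self-dual point, $\nu=1/2$, Selberg's integral gives $J=\frac\pi4\Gamma(\frac34)^2/\Gamma(\frac54)^2$. Near that point both $\beta$ and $\beta_{\rm BSG}$ equal

$$
\frac{\Gamma(\frac34)^2}{\Gamma(\frac54)^2}\big(D-\tfrac14\big)+O\big((D-\tfrac14)^2\big).
$$

Their difference is thus $O((U_c-\pi)^4)$. This accounts in part for the wide range of numerical agreement in Ref. [12].

### 4.4 Differential conductance

Put $v=\gamma=1$ and consider, for ${\rm Re}\,z>0$,

$$
\langle u_\pm,\,(zH_0+\eta-i\omega-i\kappa W)^{-1}u_\pm\rangle .
$$

These functions are analytic in $z$. Their real parts are nonnegative, because the operator in parentheses is accretive.

For real $z$, replacing $H_0$ by $zH_0$ multiplies all time differences in the Coulomb factor of (9) by $z$. As $\sum_{i<j}q_i\cdot q_j=-ND$, this amounts to $\gamma\to z^{-D}$ and $\epsilon\to\epsilon/z$. By (22), the functions converge on the positive axis as $\epsilon,\eta\to0$. By the Montel-Vitali theorem they converge throughout the half-plane, to analytic functions $\Phi_\pm(z)$ with nonnegative real parts.

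Equations (28) and (29) give $\Phi_\pm(z)=2\Gamma(\nu)e^{\pm i\pi\nu/2}z^{-2D}+O(z^{-4D})$ on the positive axis. This decay removes the linear term from the Herglotz representation. It also makes $\int_1^\infty{\rm Re}\,\Phi_\pm\,dz/z$ finite, so that the Herglotz measures obey $\int d\varrho_\pm(x)/(1+|x|)<\infty$. The additive constant then vanishes too, and

$$
\Phi_\pm(z)=\int_{-\infty}^\infty\frac{d\varrho_\pm(x)}{z-ix},\qquad
{\rm Im}\,\Phi_\pm(z)=\int_{-\infty}^\infty\frac{x\,d\varrho_\pm(x)}{z^2+x^2}\quad(z>0).
$$

General $v$ and $\gamma$ correspond to $z^{-D}=\gamma v^{D-1}$. With $T_K=\gamma^{1/(1-D)}$, this reads $z=(V/2T_K)^{(1-D)/D}$. Substituting $|x|=(w/2T_K)^{(1-D)/D}$ and using (22), **we obtain for all $V>0$**

$$
\frac{I(V)}{V}=\int_0^\infty\frac{d\mu(w)}{1+(V/w)^p},\qquad p=\frac{2(1-D)}{D}. \tag{32}
$$

Here $\mu$ is a real measure independent of $V$, and the integral converges absolutely. In particular, $I(V)$ and $dI/dV$ are analytic in the sector $|\arg V|<\pi/p$, so there is no transition at any finite bias.

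As $U\to0^+$ we have $p\to2$, and the kernel becomes the Lorentzian of the Toulouse point. At the self-dual point $p=6$. The Bethe-ansatz result there, Eq. (5) of Ref. [4], has exactly the form (32), with singularities on the edges of the sector. At general $D$, the variable $V^p$ is the same one that appears in the low-bias series of the BSG model [5,12], although the two currents differ.

Finally, as $L\to\infty$, the functions $L^{2D}\Phi_\pm(Lz)$ converge on the positive axis and have nonnegative real parts. They therefore converge locally uniformly, together with their derivatives. The asymptotic law (24) may thus be differentiated:

$$
\frac{dI}{dV}=-(1-2D)\,\frac{I_1}{V}\,[1+o(1)]\qquad(V\to\infty). \tag{33}
$$

This proves, for every $U>0$, the negative differential conductance predicted in Refs. [4,6].

## 5. Summary

We have treated the repulsive side of the Toulouse point with infinite leads, no artificial broadening and no expansion in $U$. The key step is the factorization (7), which turns the Keldysh series into a contraction semigroup with a gap. It yields the steady current as the geometrically convergent sequence (23). For the symmetric resonant level it also yields the high-bias law (25)–(27) and the line shape (32). A full current-voltage curve had previously been available at only one interacting point.

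The results have the following limits. They concern the bosonized scaling limit of (1), and do not cover the even-channel interaction of Ref. [3]. The current is not obtained in closed form, the constants in the error bounds are not evaluated, and we have not shown that $\mu$ is positive. The zero-bias value $e^2/h$, known from the strong-coupling expansions [8,9], is not rederived. For weak attraction $\kappa$ becomes imaginary and the integrals (9) need renormalization, so our proofs do not extend to $U<0$.
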